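\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Ising model on amenable planar quasi-transitive graphs]{Zero-temperature stochastic Ising model on amenable planar quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the zero-temperature stochastic Ising model, started from independent spins of density $p$, on an arbitrary amenable planar quasi-transitive graph. For $p=1/2$ we prove that almost surely every vertex flips infinitely often if and only if the graph has the \emph{shrink property}. This removes both the rotation invariance and the planar shrink property from a theorem of De Santis and Lelli. For general $p$, the shrink property leaves two possibilities: no vertex fixates, or all vertices fixate at the same value. Both statements fail for some non-planar periodic graphs in every dimension $d\geq2$.
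\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zero-temperature stochastic Ising model $(\sigma_t)_{t\geq0}$ with homogeneous ferromagnetic interactions on an infinite graph $G$. At time zero the spins are independent, equal to $+1$ with probability $p$ and to $-1$ otherwise. Afterwards each vertex, at rate $1$, adopts the spin of the majority of its neighbours, and ties are broken by a fair coin. As in \cite{DL}, we call this process the $I(G,p)$-model.

A vertex \emph{fixates} if its spin is eventually constant. In the terminology of \cite{GNS}, the model is of type $\I$ if almost surely no vertex fixates, of type $\F$ if almost surely all vertices do, and of type $\calM$ if almost surely both behaviours are present. The basic problem is to read the type from the graph.

On $\Z$ the model is of type $\I$ for all $p\in(0,1)$, and on $\Z^2$ it is of type $\I$ for $p=1/2$ (see \cite{A,NNS}, and \cite{CDN} for finer results). On $\Z^d$ with $d\geq2$, all vertices fixate at $+1$ when $p$ is close enough to $1$ (see \cite{FSS,Mo}). The hexagonal lattice and the tree of degree three give models of type $\F$ (see \cite{NNS,Ho}), and two-dimensional slabs give type $\F$ or $\calM$ according to their thickness (see \cite{DKNS}).

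The closest work is that of De Santis and Lelli \cite{DL}. They observed that type $\I$ requires the \emph{shrink property}: every finite non-empty set of vertices contains a vertex with at least half of its neighbours outside the set. Their main result \cite[Theorem 4]{DL} is a partial converse at $p=1/2$ for doubly periodic plane graphs, under two further assumptions. The graph must be invariant under a rotation of order $3$, $4$ or $6$, and it must have the \emph{planar shrink property}, which also constrains infinite sets. Recently De Santis \cite{DS} proved that the shrink property characterizes type $\I$ at $p=1/2$ for one-dimensional periodic graphs.

\medskip

Our main result (Theorem \ref{t:main}) is the full converse. \emph{For every amenable planar quasi-transitive graph $G$, the $I(G,1/2)$-model is of type $\I$ if and only if $G$ has the shrink property.} This covers all doubly periodic plane graphs. The same theorem gives a dichotomy at every density: under the shrink property, either the model is of type $\I$, or almost surely all vertices fixate at the sign of the initial majority. In particular, type $\calM$ does not occur.

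Neither hypothesis on the graph can be dropped. For amenability this is shown by the tree of degree three. For planarity we construct, in every dimension $d\geq2$, a periodic graph with the shrink property on which, at $p=1/2$, spins of both signs never flip (Theorem \ref{t:counter}).

The proof of Theorem \ref{t:main} runs as follows. Suppose that $p\geq1/2$ and that some vertex fixates at $+1$ with positive probability. A zero-one law shows that any finite set can then be kept at $+1$ forever, with probability close to one, by changing finitely many initial spins (Lemmas \ref{l:01} and \ref{l:pin}). Consider a subsequential limit in law of $\sigma_t$. If it gives positive probability to the constant configuration $+1$, then all vertices fixate (Lemma \ref{l:criterion}). If it does not, the shrink property and planarity produce a minus cluster with two ends (Lemma \ref{l:stripe}); here we use an arc-splitting argument of Glazman, Harel and Zelesko \cite{GHZ}.

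Such stripes are the main difficulty in the absence of rotations, because they are compatible with translation invariance and with the FKG inequality. We exclude them by planting plus spins in the initial configuration, with intensity of order $1/(r\log r)$ at distance $r$ from the origin. This intensity is square-summable over the plane, so the law of the process hardly changes. It is not summable along a stripe, so the stripe is cut on both sides (Lemma \ref{l:cut}). Square-summable perturbations of product measures go back to Kakutani \cite{K}, and a similar profile is used for planar first-passage percolation in \cite{Ch}.

The paper is arranged as follows. Section \ref{s:prelim} contains the general facts on the dynamics and on the graphs. In Section \ref{s:main} we prove Theorem \ref{t:main}. Section \ref{s:examples} contains the examples and the questions that remain open.

\section{Preliminaries}\label{s:prelim}

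In Subsection \ref{s:attr} we construct the process and prove two lemmas valid on any graph. In Subsection \ref{s:graphs} we introduce our class of graphs and relate it to the triangular lattice. In Subsection \ref{s:periodic} we study the model on periodic graphs, planar or not.

Throughout, $G=(V,E)$ is an infinite connected simple graph of bounded degree. For $S\subset V$, we write $\deg_S(v)$ for the number of neighbours of $v$ in $S$, and $\partial S$ for the set of edges with exactly one endpoint in $S$. A \emph{cluster} of a spin configuration is a maximal connected set on which the spin is constant.

\subsection{Attractiveness and graphical representation}\label{s:attr}

Each vertex carries an independent Poisson clock of rate $1$, and each ring is marked with an independent fair sign. At a ring of $v$, the spin at $v$ takes the value held by a strict majority of its neighbours just before the ring, or the value of the mark if there is a tie.

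A \emph{backward chain} is a sequence of rings, at strictly decreasing times, in which consecutive rings occur at adjacent vertices. If $\Delta$ is the maximal degree, the expected number of chains of length $n$ that start at a given vertex before time $t$ is at most $(\Delta t)^n/n!$. Hence the event $\Omega_0$ that there is no infinite backward chain has probability one. On $\Omega_0$ the evolution is defined for all initial configurations at once and preserves their pointwise order. Moreover, by K\"onig's lemma, the trajectory of a vertex up to a finite time depends on finitely many initial spins.

For $A\subset V$, let $(\sigma^A_t)_{t\geq0}$ be the process with the same clocks and marks, started from $+1$ on $A$ and from $\sigma_0$ elsewhere. It is increasing in $A$. On $\Omega_0$, for every finite $D\subset V$ and every $T<\infty$,
\begin{equation}\label{e:shield}
\text{there is a finite set $A$ such that $\sigma_t^A\equiv+1$ on $D$ for all $t\leq T$.}
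\end{equation}

We use two standard facts. First, the law of $\sigma_t$ is \emph{positively associated}, that is, increasing events are positively correlated (see \cite{H} and \cite[Theorem II.2.14]{L}). Second, $(-\sigma_t)_{t\geq0}$ is the $I(G,1-p)$-model, so for $p\geq1/2$ it is stochastically dominated by $(\sigma_t)_{t\geq0}$.

The first lemma is a zero-one version of \cite[Lemma 2]{DL}.

\begin{lemma}\label{l:01}
Let $\Pi_v$ be the event that there is a finite set $A$ such that $\sigma_t^A(v)=+1$ for all $t\geq0$. Then $\mP(\Pi_v)\in\{0,1\}$. If $v$ fixates at $+1$ with positive probability, then $\mP(\Pi_v)=1$.
\end{lemma}

\begin{proof}
Take a realization in $\Omega_0\cap\Pi_v$, with corresponding set $A$. Change arbitrarily the initial spins of a finite set $D$ and the marked rings of $D$ up to a time $T$, and denote the new process by $\tilde\sigma$. Only finitely many rings are affected, so the new realization is in $\Omega_0$. By \eqref{e:shield}, there is a finite $B\supset A\cup D$ such that $\tilde\sigma_t^{B}\equiv+1$ on $D$ for $t\leq T$.

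The inequality $\tilde\sigma_t^{B}(u)\geq\sigma_t^A(u)$ holds for $t=0$ and for $(u,t)\in D\times[0,T]$. All updates outside $D\times[0,T]$ are monotone and common to the two processes, so a violation could be traced back along an infinite backward chain. Thus the inequality holds everywhere, and the new realization is in $\Pi_v$. It follows that $\Omega_0\cap\Pi_v$ is a tail event for the independent family formed by the initial spins and the restrictions of the marked clocks to unit time intervals. Kolmogorov's zero-one law gives the first claim.

If $\sigma_t(v)=+1$ for all $t\geq T$, then \eqref{e:shield} with $D=\{v\}$ and the inequality $\sigma_t^A\geq\sigma_t$ show that $\Pi_v$ occurs. This gives the second claim.
\end{proof}

The second lemma is the perimeter argument of bootstrap percolation. It holds on $\Omega_0$ for any initial configuration.

\begin{lemma}\label{l:perimeter}
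Suppose that $\sigma_s\equiv+1$ on a finite set $Q$, and let
\[
S=\{v\in Q:\sigma_t(v)=+1\text{ for all }t\geq s\}.
\]
Then $|\partial S|\leq|\partial Q|$.
\end{lemma}

\begin{proof}
Remove the vertices of $Q\setminus S$ from $Q$ one at a time, in the order of their first flips after time $s$. Just before such a flip, at least half of the neighbours of the vertex have spin $-1$. These neighbours are outside $Q$ or have already been removed. Hence no removal increases the number of boundary edges.
\end{proof}

\subsection{Planar quasi-transitive graphs}\label{s:graphs}

The graph $G$ is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $V$. It is \emph{amenable} if $\inf|\partial S|/|S|=0$, the infimum being over finite non-empty sets. We denote by $\calA$ the class of infinite, connected, locally finite graphs that are planar, quasi-transitive and amenable.

We call $G$ \emph{$d$-periodic} if $\Z^d$ acts on it freely by automorphisms $v\mapsto v+z$, with finitely many orbits. In this case we fix a set $Q_0$ of representatives of the orbits and put
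\[
Q_n=\{v+z:v\in Q_0,\ z\in\{-n,\dots,n\}^d\},\qquad\text{so that}\quad|\partial Q_n|=O(n^{d-1}).
\]
Every planar $2$-periodic graph belongs to $\calA$. In particular, so do the graphs of \cite[Theorem 4]{DL}.

\begin{definition}[\cite{DL}]
The graph $G$ has the \emph{shrink property} if every finite non-empty $S\subset V$ contains a vertex $u$ with $\deg_{V\setminus S}(u)\geq\deg_S(u)$. A drawing of $G$ in the plane has the \emph{planar shrink property} if, for every $S\subset V$ and every closed half-plane $H$ such that $S\cap H$ is finite and non-empty, such a vertex $u$ can be found in $S\cap H$.
\end{definition}

The number of \emph{ends} of a connected locally finite graph is the supremum of the number of infinite components left after deleting a finite set of vertices. A graph with two ends splits into a left and a right infinite part, in such a way that every set with finite boundary differs by finitely many vertices from the empty set, one of the two parts, or the whole graph. We say accordingly that the set contains no end, the left or the right end, or both ends.

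Let $\T$ be the triangular lattice, with site set $\Z^2$ and steps $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. We also view its sites as the cells of the dual hexagonal tiling. The next theorem lets us transfer spin configurations from $G$ to $\T$. It rests on Babai's embedding theorem; a reduction like the one in Step 2 underlies \cite[Theorem 8.25]{LP}.

\begin{theorem}\label{t:structure}
Let $G\in\calA$. Then either $G$ is $1$-periodic, or $G$ is $2$-periodic and there are an integer $N\geq1$ and a map $\pi\colon\T\to V$ such that
\begin{itemize}
\item[(i)] $\pi(x+Nz)=\pi(x)+z$ for all $x\in\T$ and $z\in\Z^2$;
\item[(ii)] every fibre $\pi^{-1}(v)$ is non-empty and connected;
\item[(iii)] the fibres of adjacent vertices are adjacent.
\end{itemize}
\end{theorem}

\begin{proof}
An infinite amenable quasi-transitive graph has one or two ends (see \cite[Proposition 2.1]{B}).

\emph{Step 1: two ends.} Choose a finite connected set $K$ such that $G-K$ consists of two infinite components $L$ and $R$. The automorphisms fixing both ends form a subgroup of index at most two, which still has finitely many orbits. So one of them, say $g$, maps $K$ into $R$. The connected set $K\cup L$ avoids $gK$ and contains the left end, hence lies in $gL$. With $X=K\cup R$, this means $gX\subset R$, so $X$ contains $gX$ and all its neighbours. It follows that the sets $g^n(X\setminus gX)$, $n\in\Z$, partition $V$. The set $X\setminus gX$ has finite boundary and contains no end, so it is finite. Thus $G$ is $1$-periodic.

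From now on $G$ has one end.

\emph{Step 2: a $3$-connected core.} Call a finite non-empty connected set a \emph{pocket} if it has at most two outside neighbours. We first show that pockets have bounded size. By quasi-transitivity there is $r$ with the following property. For each $u\in V$, the finite components of $G-u$ lie within distance $r$ of $u$, and the neighbours of $u$ in the infinite component are joined to each other in $G-u$ within distance $r$ of $u$.

Suppose that a pocket $X$ has outside neighbours $u,w$ at distance larger than $r$. Then $X\cup\{w\}$ lies in the infinite component of $G-u$, and $X$ contains all neighbours of $u$ in that component. The same holds with $u$ and $w$ exchanged. So the union of $X\cup\{u,w\}$ and the finite components of $G-u$ and $G-w$ is a finite set with empty boundary, which is impossible. Hence there are finitely many pockets up to automorphisms.

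If two pockets have connected union and neither contains the other, then each contains an outside neighbour of the other, so their union is a pocket. Therefore the maximal pockets are pairwise disjoint and non-adjacent. Delete them and, for each one with two outside neighbours, join these neighbours by an edge if they are not already adjacent. The resulting graph $G_0$ is planar, being a minor of $G$. It is quasi-isometric to $G$, hence amenable and one-ended, and $\operatorname{Aut}(G)$ acts on it with finitely many orbits. It is also $3$-connected. Indeed, a finite component left by deleting at most two vertices of $G_0$, together with the maximal pockets adjacent to it, would be a pocket of $G$.

\emph{Step 3: a periodic drawing.} A locally finite, $3$-connected, one-ended, planar, quasi-transitive graph has a locally finite drawing with bounded faces, in the Euclidean or in the hyperbolic plane, in which all automorphisms extend to isometries (see \cite[Theorem 4.2]{B} and \cite[Section 3.1]{GL}). Apply this to $G_0$. The isometries induced by $\operatorname{Aut}(G)$ form a discrete group with compact quotient. Since $G_0$ is amenable, the plane is Euclidean, and by Bieberbach's theorem the group contains a lattice of translations of rank two. After a linear change of coordinates this lattice is $\Z^2$.

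We now put the maximal pockets back. One with a single outside neighbour $u$ can be drawn in a small sector at $u$. If $X$ has outside neighbours $u,w$, then the graph induced on $X\cup\{u,w\}$, with the edge $uw$ added, is a minor of $G$, because $G_0-uw$ is connected. So it is planar, and $X$ can be drawn in a thin strip along the edge $uw$ of $G_0$. Do this at one vertex and one edge of each $\Z^2$-orbit of $G_0$, translate the result, and erase the edges added in Step 2. The translations come from automorphisms of $G$, so we obtain a $\Z^2$-periodic drawing of a graph isomorphic to $G$.

\emph{Step 4: the map $\pi$.} Divide each edge, periodically, into three closed arcs. Let $Y_e$ be the middle arc of $e$, and let $X_v$ be the union of the arcs ending at $v$. These compact connected sets form a periodic, locally finite family. The only intersections are between $X_v$ and $Y_e$ with $v\in e$. Choose $N$ so large that no closed hexagon of $N^{-1}\T$ meets two disjoint members of the family.

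Assign to $v$ all hexagons that meet $X_v$. For $e=\{u,v\}$, the hexagons meeting $Y_e$ form a connected set, which contains hexagons assigned to $u$ and to $v$, and to no other vertex. In this set take a shortest path from the former to the latter, and assign its inner hexagons to $u$. Finally, while unassigned hexagons remain, choose one adjacent to an assigned hexagon and give it to the same vertex. Each choice is made for a whole $\Z^2$-orbit at once, so the procedure stops. The resulting map satisfies (i)--(iii).
\end{proof}

\subsection{The $I(G,p)$-model on periodic graphs}\label{s:periodic}

In this subsection $G$ is $d$-periodic for some $d\geq1$. The process is an equivariant function of independent initial spins and clocks, so it is ergodic under $\Z^d$. A \emph{limit law} is a weak limit of the laws of $\sigma_{t_k}$ along some sequence $t_k\to\infty$. Limit laws exist by compactness. They are translation invariant and positively associated, and for $p\geq1/2$ they dominate their image under the global spin flip. We write $\mathbf 1$ for the constant configuration $+1$.

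The next lemma is a weak form of \cite[Theorem 3]{DL} and rests on the energy argument of \cite{NNS}. It is our only use of the shrink property in the proof of sufficiency.

\begin{lemma}\label{l:nofinite}
If $G$ has the shrink property, then under any limit law all clusters are infinite almost surely.
\end{lemma}

\begin{proof}
Let $e(t)=\frac12\sum_{v\in Q_0}\sum_{u\sim v}\mP(\sigma_t(u)\neq\sigma_t(v))$. Applying the generator and using translation invariance, we get
\[
e'(t)=\sum_{v\in Q_0}\mE\Bigl[\min\Bigl\{0,\sum_{u\sim v}\sigma_t(u)\sigma_t(v)\Bigr\}\Bigr].
\]
Since $e(t)\geq0$, each vertex makes a finite expected number of \emph{energy-lowering} flips, that is, flips imposed by a strict majority.

Let $S$ be finite and non-empty. By the shrink property we can list its vertices as $u_1,\dots,u_m$ so that at least half of the neighbours of $u_i$ are outside $\{u_i,\dots,u_m\}$. Suppose that $S$ is a cluster of $\sigma_t$. With conditional probability $c_S>0$, independent of $t$, the only rings in $(t,t+1]$ on $S$ and its neighbours occur at $u_1,\dots,u_m$, in this order, with marks opposite to the spin of $S$. These vertices then flip in turn, and the last flip is energy-lowering. Hence $c_S\,\mP(S\text{ is a cluster of }\sigma_t)$ is at most the expected number of energy-lowering flips of $u_m$ after time $t$, which tends to zero. The event that $S$ is a cluster is local, and there are countably many sets $S$.
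\end{proof}

\begin{lemma}\label{l:pin}
Suppose that some vertex fixates at $+1$ with positive probability. Then for every finite $B\subset V$ and every $\alpha>0$ there is a finite $A\subset V$ such that
\[
\mP\bigl(\sigma^A_t\equiv+1\text{ on $B$ for all }t\geq0\bigr)\geq1-\alpha.
\]
\end{lemma}

\begin{proof}
Let $V'=\{v:\mP(\Pi_v)=1\}$. This set is translation invariant. By Lemma \ref{l:01} it is non-empty, and $\mP(\Pi_v)=0$ for $v\notin V'$. So, for each $n$, almost surely there is a finite $A\supset Q_n$ such that the vertices of $Q_n$ that stay at $+1$ forever in $\sigma^A$ are exactly those of $Q_n\cap V'$. Lemma \ref{l:perimeter} gives
\[
|\partial(Q_n\cap V')|\leq|\partial Q_n|=O(n^{d-1}).
\]
An edge of $\partial V'$ would have order $n^d$ translates inside $Q_n$. Therefore $\partial V'=\emptyset$ and $V'=V$. It follows that, for $A=Q_n$ and $n\to\infty$, the events in the statement increase to an event of probability one.
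\end{proof}

\begin{lemma}\label{l:criterion}
Suppose that some vertex fixates at $+1$ with positive probability, and that some limit law $\mu$ satisfies $\mu(\{\mathbf 1\})>0$. Then almost surely all vertices fixate at $+1$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices that fixate at $+1$, and let $Y_n$ be the number of edges of $\partial F$ with both endpoints in $Q_n$. Let $(t_k)$ be the sequence defining $\mu$. By the reverse Fatou lemma, with probability at least $\mu(\{\mathbf 1\})$ we have $\sigma_{t_k}\equiv+1$ on $Q_n$ for infinitely many $k$. On this event, apply Lemma \ref{l:perimeter} at one of these times, later than all flips of the vertices of $F\cap Q_n$. The set $S$ of that lemma is then $F\cap Q_n$. Thus
\[
\mP\bigl(Y_n\leq|\partial Q_n|\bigr)\geq\mu(\{\mathbf 1\})\qquad\text{for all }n.
\]
By the ergodic theorem, $Y_n/(2n+1)^d$ converges in probability to $\sum_e\mP(e\in\partial F)$, where $e$ runs over representatives of the orbits of edges. This constant must be zero, so $F\in\{\emptyset,V\}$ almost surely. The invariant event $\{F\neq\emptyset\}$ has positive probability, hence probability one.
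\end{proof}

\section{Main results}\label{s:main}

We start with three lemmas on random spin configurations on $\T$, in which the dynamics plays no role. Such a configuration is called \emph{stationary} if its law is invariant under $M\Z^2$ for some integer $M\geq1$. Ergodicity is not assumed. The first lemma is the counting argument of Burton and Keane \cite{BK}, which does not require finite energy.

\begin{lemma}\label{l:BK}
In a stationary configuration, almost surely every cluster has at most two ends.
\end{lemma}

\begin{proof}
Otherwise there is a deterministic finite connected set $K$ such that, with positive probability, $K$ lies in a cluster $C$ and $C\setminus K$ has at least three infinite components. Consider the translates of $K$ by a sublattice of $M\Z^2$, sparse enough to make them disjoint. Contract to a point each translate that has this property and lies in a given box of side $n$. These points are trifurcations of their clusters, so by \cite{BK} their number is at most the number of sites adjacent to the box, which is $O(n)$. But their expected number is of order $n^2$.
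\end{proof}

\begin{lemma}\label{l:stripe}
Let $\eta$ be stationary and positively associated, and suppose that it stochastically dominates $-\eta$. Suppose also that almost surely $\eta$ has no finite cluster and is not identically $+1$. Then with positive probability $\eta$ has a minus cluster with two ends.
\end{lemma}

\begin{proof}
We first produce six alternating arms, following \cite{GHZ}. Let $D_n$ be the ball of radius $n$ around the origin in $\T$, and let $\Gamma_n$ be the cycle of sites at distance exactly $n$. An \emph{arm} from $J\subset\Gamma_n$ is an infinite self-avoiding path of constant spin that starts in $J$ and has no other site in $D_n$. Put
\[
f(J)=-\log\mP(\text{there is no minus arm from }J).
\]
The events in this formula are increasing, so $f(J\cup J')\leq f(J)+f(J')$. Domination gives $\mP(\eta(x)=+1)\geq1/2$, so $f(\{x\})\leq\log2$. If $D_n$ contains a minus site, then its cluster is infinite and there is a minus arm from $\Gamma_n$. Hence $f(\Gamma_n)\to\infty$.

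Fix $n$ with $f(\Gamma_n)>6\log24$. Going around $\Gamma_n$, cut off consecutive disjoint arcs $J_1,\dots,J_6$, each as short as possible subject to $f(J_i)\geq\log12$. Minimality gives $f(J_i)\leq\log24$, so by subadditivity all six arcs exist. Each arc has a minus arm with probability at least $11/12$. By domination, the same bound holds for a plus arm. Thus, with probability at least $1/2$, there are minus arms from $J_1,J_3,J_5$ and plus arms from $J_2,J_4,J_6$.

On this event no two of the three plus arms are joined by a plus path outside $D_n$, since such a path would cut one of the minus arms from infinity. By Lemma \ref{l:BK}, they do not all belong to one cluster. So there are at least two plus clusters. As $\T$ is connected, some minus cluster $C$ is adjacent to two distinct plus clusters $P$ and $P'$. We show that $C$ has two ends.

Both $P$ and $P'$ are infinite. Hence there is a doubly infinite self-avoiding path $\ell$ made of a ray in $P$, a finite path in $C$ and a ray in $P'$. It divides the plane into two sides. The hexagon edges that separate opposite spins form disjoint simple curves, each closed or doubly infinite. Let $\gamma$ be the curve crossed by the unique step of $\ell$ between $P$ and $C$. The hexagons bordering $\gamma$ belong to $P$ on one side and to $C$ on the other, so $\ell$ crosses $\gamma$ exactly once. Therefore $\gamma$ is not closed, and its two halves lie on opposite sides of $\ell$. Since $C\cap\ell$ is finite, $C$ has infinitely many sites on each side of $\ell$. The set $C\setminus\ell$ has finitely many components, so it has an infinite one on each side. By Lemma \ref{l:BK}, $C$ has exactly two ends.
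\end{proof}

Next we show that a very sparse random perturbation cuts such a cluster. Let $|z|$ be the graph distance from $0$ to $z$ in $\T$, and put
\[
\phi(r)=\frac1{(r+2)\log(r+2)},\qquad r\geq0.
\]
This function is convex, decreasing and smaller than $1$. Moreover,
\begin{equation}\label{e:phi}
\sum_{z\in\Z^2}\phi(|z|)^2<\infty,\qquad\sum_{k\geq1}\phi(ck)=\infty\quad\text{for every }c>0.
\end{equation}

Let $\Lambda=M\Z^2$, and let $K\subset\T$ be a finite connected set whose translates $K+z$, $z\in\Lambda$, are disjoint. Let $\eta$ be a spin configuration on $\T$ and let $\chi\in\{0,1\}^\Lambda$. The field $\chi$ marks the places where a cut is allowed.

\begin{definition}[Neck]
A point $z\in\Lambda$ is a \emph{neck} of $(\eta,\chi)$ if $\chi_z=1$, the set $K+z$ lies in a minus cluster $C$, and $C\setminus(K+z)$ has two infinite components.
\end{definition}

Given $\delta\in(0,1)$, let $(\xi_z)_{z\in\Lambda}$ be independent Bernoulli variables, independent of everything else, with
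\[
\mP(\xi_z=1)=\varepsilon_z:=\delta\,\phi(|z|).
\]
We denote by $\eta^{\chi\xi}$ the configuration obtained from $\eta$ by putting $+1$ on every set $K+z$ with $\chi_z\xi_z=1$.

\begin{lemma}\label{l:cut}
Suppose that the law of $(\eta,\chi)$ is $\Lambda$-invariant, and let $\calN$ be the event that $0$ is a neck. For every $\delta\in(0,1)$, almost surely on $\calN$, no infinite minus cluster of $\eta^{\chi\xi}$ meets $K$.
\end{lemma}

\begin{proof}
\emph{The necks of a cluster are linearly ordered.} Let $C$ be a minus cluster with a neck. By Lemma \ref{l:BK} it has two ends, which we name left and right arbitrarily. For a neck $z$ of $C$, let $L_z$ and $R_z$ be the corresponding infinite components of $C\setminus(K+z)$. Write $z<z'$ if $C\setminus R_z\subset L_{z'}$.

If $z'\neq z$ is another neck of $C$, then $K+z'$ lies in a single component of $C\setminus(K+z)$. This component is infinite, for otherwise the connected set $L_z\cup(K+z)\cup R_z$ would avoid $K+z'$ and contain both ends. If $K+z'\subset R_z$, then $C\setminus R_z$ is connected, avoids $K+z'$ and contains the left end, so $z<z'$. If $K+z'\subset L_z$, then in the same way $C\setminus L_z\subset R_{z'}$, that is, $z'<z$. Since $z<z'$ implies $L_z\subsetneq L_{z'}$, we have a linear order.

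For $z<z'$ put
\[
[z,z']=C\setminus(L_z\cup R_{z'}).
\]
This set contains $K+y$ for every neck $y$ with $z\leq y\leq z'$. It is finite, since it has finite boundary in $C$ and contains no end. It is connected, since $L_z$ and $R_{z'}$ are attached to the rest of $C$ only through the connected sets $K+z$ and $K+z'$.

\emph{The necks are spaced linearly.} We use the mass-transport principle in the following form. If each site of $\T$ is assigned, $\Lambda$-equivariantly, to at most $j$ points of $\Lambda$, then the expected number of sites assigned to $0$ is at most $jM^2$.

First assign each site of a cluster to the smallest and the largest neck of that cluster, when they exist. Such a neck receives infinitely many sites, so almost surely there is none. On $\calN$ we can therefore list the necks of the cluster of $K$ in increasing order as $(z_i)_{i\in\Z}$, with $z_0=0$. The necks of any other cluster can be listed likewise.

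Now fix $k\geq1$ and, in every cluster, assign the sites of $[z_{i-k},z_{i+k}]$ to $z_i$. This rule does not depend on the naming of the ends. If $j-i>2k$, then $C\setminus R_{z_{i+k}}\subset L_{z_{j-k}}$, so no site is assigned to both $z_i$ and $z_j$. Hence the cardinality $m_k$ of $[z_{-k},z_k]$ satisfies
\begin{equation}\label{e:linear}
\mE[m_k;\calN]\leq(2k+1)M^2.
\end{equation}
We claim that $\sum_k\phi(m_k)=\infty$ almost surely on $\calN$. Otherwise, for some $b<\infty$, the event $\calN'=\calN\cap\{\sum_k\phi(m_k)\leq b\}$ has positive probability. By \eqref{e:linear}, $\mE[m_k\mid\calN']\leq ck$ for some constant $c$. Jensen's inequality and \eqref{e:phi} then give
\[
b\geq\sum_{k\geq1}\mE[\phi(m_k)\mid\calN']\geq\sum_{k\geq1}\phi(ck)=\infty,
\]
a contradiction.

\emph{Conclusion.} The connected set $[z_{-k},z_k]$ contains $K$ and $K+z_{\pm k}$, so $|z_{\pm k}|\leq m_k$. Thus $\sum_{k\geq1}\varepsilon_{z_k}=\sum_{k\geq1}\varepsilon_{z_{-k}}=\infty$. By the second Borel--Cantelli lemma, applied conditionally on $(\eta,\chi)$, there are almost surely $j,k\geq1$ with $\xi_{z_{-j}}=\xi_{z_k}=1$. Every minus path of $\eta^{\chi\xi}$ that starts in $K$ then stays in the finite set $[z_{-j},z_k]$.
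\end{proof}

We can now return to the dynamics.

\begin{theorem}\label{t:consensus}
Let $G\in\calA$ have the shrink property, and let $p\geq1/2$. If some vertex fixates at $+1$ with positive probability, then almost surely all vertices fixate at $+1$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:structure}, $G$ is $1$-periodic or $2$-periodic. Let $\mu$ be a limit law, obtained along $(t_k)$. By Lemma \ref{l:criterion}, it suffices to show that $\mu(\{\mathbf 1\})>0$.

If $G$ is $1$-periodic we argue as in \cite{DS}. The set $Q_n$ has at most $c$ outside neighbours, with $c$ independent of $n$. By positive association, they all have spin $+1$ with $\mu$-probability at least $2^{-c}$. In that case Lemma \ref{l:nofinite} forces all spins in $Q_n$ to be $+1$. Letting $n\to\infty$ gives $\mu(\{\mathbf 1\})\geq2^{-c}$.

In the other case, let $N$ and $\pi$ be as in Theorem \ref{t:structure}, and assume for a contradiction that $\mu(\{\mathbf 1\})=0$.

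\emph{Step 1: a neck.} Put $\eta_t=\sigma_t\circ\pi$. Then $\eta_{t_k}$ converges in law to $\eta=\sigma\circ\pi$, where $\sigma$ has law $\mu$. The configuration $\eta$ is stationary and positively associated, it dominates $-\eta$, and almost surely it is not identically $+1$. By (ii) and (iii), the preimage under $\pi$ of an infinite connected set is infinite and connected. So, by Lemma \ref{l:nofinite}, $\eta$ has no finite cluster.

Lemma \ref{l:stripe} therefore applies. Since $\T$ has countably many finite subsets, there are a deterministic finite connected set $K$ and $\alpha>0$ such that
\begin{equation}\label{e:K}
\mP\left(\begin{array}{c}\text{$K$ lies in a minus cluster $C$ of $\eta$, and}\\ \text{$C\setminus K$ has two infinite components}\end{array}\right)\geq2\alpha.
\end{equation}
Let $A$ be given by Lemma \ref{l:pin} for this $\alpha$ and $B=\pi(K)$. Choose a multiple $M$ of $N$ so large that, as $z$ ranges over $\Lambda=M\Z^2$, the sets $K+z$ are disjoint, and so are the sets $A_z=A+z/N$. Let $\chi_z$ be the indicator of the event
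\[
\sigma_t^{A_z}\equiv+1\ \text{ on }\pi(K+z)\ \text{ for all }t\geq0.
\]
The law of $(\eta_t,\chi)$ is $\Lambda$-invariant, and $\mP(\chi_0=0)\leq\alpha$. Passing to a subsequence, we may assume that $(\eta_{t_k},\chi)$ converges in law to a $\Lambda$-invariant pair $(\eta,\bar\chi)$. By \eqref{e:K}, the point $0$ is a neck of this pair with probability at least $\alpha$.

Let $H$ be the set of configurations in which an infinite minus cluster meets $K$. Since $\eta^{\bar\chi\xi}\geq\eta$, Lemma \ref{l:cut} gives
\begin{equation}\label{e:lower}
\mP(\eta\in H)-\mP(\eta^{\bar\chi\xi}\in H)\geq\alpha\qquad\text{for every }\delta\in(0,1).
\end{equation}

\emph{Step 2: realizing the cuts at time zero.} Let $H_r$ be the set of configurations with a minus path from $K$ to a site at distance $r$ from $K$. This event is decreasing and depends only on the sites within distance $r$ of $K$. Also $H_r\downarrow H$. Let $\Lambda_r$ be the finite set of $z\in\Lambda$ such that $K+z$ contains one of these sites, and put
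\[
W=\bigcup\{A_z:z\in\Lambda_r,\ \xi_z=1\}.
\]
We have $\sigma_t^W\geq\sigma_t$, and $\sigma_t^W\geq\sigma_t^{A_z}$ whenever $z\in\Lambda_r$ and $\xi_z=1$. By the definition of $\chi$, it follows that $\sigma^W_t\circ\pi\geq\eta_t^{\chi\xi}$ within distance $r$ of $K$. Hence
\begin{equation}\label{e:compare}
\mP(\sigma_t^W\circ\pi\in H_r)\leq\mP(\eta_t^{\chi\xi}\in H_r).
\end{equation}

\emph{Step 3: the cost of the cuts.} Let $q=p^{|A|}$, and let $\iota_z$ be the indicator that $\sigma_0\equiv+1$ on $A_z$. As the sets $A_z$ are disjoint, the law of $\sigma_0^W$ has density
\[
Z=\prod_{z\in\Lambda_r}\bigl(1-\varepsilon_z+\varepsilon_zq^{-1}\iota_z\bigr)
\]
with respect to the law of $\sigma_0$. We have $\mE Z=1$ and
\[
\mE Z^2=\prod_{z\in\Lambda_r}\bigl(1+\varepsilon_z^2(q^{-1}-1)\bigr)\leq e^{\kappa\delta^2},\qquad\kappa=q^{-1}\sum_{z\in\Lambda}\phi(|z|)^2.
\]
The constant $\kappa$ is finite by \eqref{e:phi}, and it does not depend on $r$, $t$ or $\delta$. Both initial configurations are independent of the marked clocks. Therefore
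\[
\mP(\eta_t\in H_r)-\mP(\sigma_t^W\circ\pi\in H_r)\leq\mE|Z-1|\leq\bigl(e^{\kappa\delta^2}-1\bigr)^{1/2}.
\]
Together with \eqref{e:compare}, this bounds $\mP(\eta_t\in H_r)-\mP(\eta_t^{\chi\xi}\in H_r)$ by the same quantity. Both events involve finitely many coordinates, so we may let $t=t_k\to\infty$. Letting then $r\to\infty$, we obtain
\[
\mP(\eta\in H)-\mP(\eta^{\bar\chi\xi}\in H)\leq\bigl(e^{\kappa\delta^2}-1\bigr)^{1/2}.
\]
For small $\delta$ this contradicts \eqref{e:lower}.
\end{proof}

The main result follows.

\begin{theorem}\label{t:main}
Let $G$ be an infinite, connected, locally finite graph that is planar, quasi-transitive and amenable.
\begin{itemize}
\item[(a)] The $I(G,1/2)$-model is of type $\I$ if and only if $G$ has the shrink property.
\item[(b)] Suppose that $G$ has the shrink property and that $p\neq1/2$. Then either the $I(G,p)$-model is of type $\I$, or almost surely all vertices fixate at the sign of $p-1/2$.
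\end{itemize}
\end{theorem}

\begin{proof}
Necessity in (a) is \cite[Theorem 2]{DL}: a finite set that violates the shrink property starts with all spins $+1$ with positive probability, and then never changes.

Assume the shrink property. By spin-flip symmetry we may take $p\geq1/2$. If the model is not of type $\I$, some vertex fixates with positive probability. Since $(\sigma_t)_{t\geq0}$ dominates $(-\sigma_t)_{t\geq0}$, fixation at $+1$ is at least as likely as fixation at $-1$. By Theorem \ref{t:consensus}, almost surely all vertices fixate at $+1$. This proves (b). For $p=1/2$ the same conclusion contradicts spin-flip symmetry, which proves (a).
\end{proof}

\section{A class of graphs having the shrink property and conclusions}\label{s:examples}

For integers $d\geq2$ and $n\geq1$, put $m=dn$ and define a graph $G_{d,n}$ as follows. At each $z\in\Z^d$ place $n$ disjoint \emph{bundles}. The $i$-th bundle consists of two \emph{hubs} $a_{z,i}$ and $b_{z,i}$, and of $m$ \emph{middle vertices}, each adjacent to these two hubs only. In addition, join $b_{z,i}$ to $a_{z+e_k,j}$ for all $i,j\leq n$ and $k\leq d$, where $e_1,\dots,e_d$ is the standard basis. Thus each hub is adjacent to $m$ middle vertices and to $m$ hubs.

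The graph $G_{d,n}$ is connected and $d$-periodic. Give the vertices $a_{z,i}$, the middle vertices at $z$ and the vertices $b_{z,i}$ the heights $3s$, $3s+1$ and $3s+2$ respectively, where $s$ is the sum of the coordinates of $z$. Exactly half of the neighbours of any vertex are higher than it. By considering a highest vertex of a finite set, we see that $G_{d,n}$ has the shrink property.

\begin{example}
The graph $G_{2,1}$ is the hexagonal lattice in which every edge of one of the three directions is replaced by two paths of length two. It is planar, so the $I(G_{2,1},1/2)$-model is of type $\I$ by Theorem \ref{t:main}.

Both additional hypotheses of \cite[Theorem 4]{DL} fail for this graph. Its automorphisms act on the hubs as symmetries of the hexagonal lattice that preserve one edge direction, so there is no rotation of order $3$, $4$ or $6$. Next, let $S$ be the union of the bundles at $\dots,-2e_1,-e_1,0,e_2,2e_2,\dots$. Every vertex of $S$ has a strict majority of its neighbours in $S$. In any drawing on which $\Z^2$ acts by a lattice of translations, some half-plane meets $S$ in a finite non-empty set. So such a drawing does not have the planar shrink property.
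\end{example}

For large $n$ the behaviour is different, because plus and minus paths of bundles can cross each other.

\begin{theorem}\label{t:counter}
Let $d\geq2$ and let $n$ be large enough. In the $I(G_{d,n},1/2)$-model, almost surely a positive density of vertices has spin $+1$ at all times, and a positive density has spin $-1$ at all times. In particular, the shrink property does not imply type $\I$ for $d$-periodic graphs.
\end{theorem}

\begin{proof}
For $U\subset V$, let $X_U^\pm(t)$ be the number of vertices of $U$ that have initial spin $\pm1$ and have not rung by time $t$. If $|U|=m$, its mean is $g(t)=me^{-t}/2$. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} states that the empirical distribution function of $k$ independent copies of a random variable is uniformly within $\lambda/\sqrt k$ of its mean, with probability at least $1-2e^{-2\lambda^2}$. Apply it to the first ring time multiplied by the indicator of the initial spin. For $|U|=m$, this gives
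\begin{equation}\label{e:plus}
X_U^+(t)\geq g(t)-\lambda\sqrt m\quad\text{for all }t\geq0
\end{equation}
with probability at least $1-2e^{-2\lambda^2}$. The constant $\lambda\geq1$ is fixed below.

Call a bundle \emph{strong} if both hubs have initial spin $+1$ and the set $U$ of its middle vertices satisfies
\begin{equation}\label{e:minus}
X_U^-(t)\leq g(t)+(1-6e^{-t})\lambda\sqrt m\quad\text{for all }t\geq0.
\end{equation}
Condition \eqref{e:minus} holds if $X_U^-(0)\leq m/2-6\lambda\sqrt m$ and $X_U^-(t)\leq X_U^-(0)e^{-t}+\lambda\sqrt m$ for all $t$. We estimate the first event by the central limit theorem, and the second by the same inequality as above, conditionally on the initial spins. This shows that, for all large $n$, a bundle is strong with probability at least some $\rho(\lambda)>0$.

Call $z\in\Z^d$ \emph{open} if
\begin{itemize}
\item[(1)] both $U=\{a_{z+e_k,j}\}_{k,j}$ and $U=\{b_{z-e_k,j}\}_{k,j}$ satisfy \eqref{e:plus};
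\item[(2)] more than $2\lambda\sqrt m$ bundles at $z$ are strong and have both hubs ring by time $1$.
\end{itemize}
The number of bundles in (2) is binomial, with $n$ trials and success probability at least $\rho(\lambda)(1-e^{-1})^2$. Hence $z$ is open with probability at least $1-4e^{-2\lambda^2}-o(1)$ as $n\to\infty$. The states of sets of sites at $\ell^1$-distance larger than $2$ are independent. By \cite{LSS}, such a field dominates a Bernoulli field of density as close to $1$ as we wish, provided that its marginals are close enough to $1$. Choose $\lambda$ and then $n$ so large that this density is supercritical for oriented site percolation on $\Z^d$. Then with positive probability there is a doubly infinite open path with steps in $\{e_1,\dots,e_d\}$.

Fix such a path, and call \emph{protected} the vertices of the strong bundles at its sites. A ring is \emph{bad} if it occurs at a protected vertex and leaves it with spin $-1$. We claim that almost surely there is no bad ring. Otherwise, since backward chains are finite, there is a bad ring at some vertex $v$ and time $t$ such that no neighbour of $v$ had a bad ring before $t$. All protected hubs adjacent to $v$ then still have spin $+1$, so $v$ is not a middle vertex.

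Thus $v$ is a hub. Just before time $t$, let $x$ be the number of its middle neighbours with spin $-1$, and let $y$ be the number of its hub neighbours with spin $+1$. A middle neighbour that has already rung has spin $+1$, so $x$ is bounded by the right side of \eqref{e:minus}. If $t\leq1$, then $6e^{-t}>2$, and (1) gives
\[
x<g(t)-\lambda\sqrt m\leq y.
\]
If $t>1$, apply (2) at the site of the path whose hubs are adjacent to $v$. It provides more than $2\lambda\sqrt m$ protected hub neighbours of $v$ that have already rung, and so are not counted in \eqref{e:plus}. Hence
\[
x\leq g(t)+\lambda\sqrt m<y.
\]
In both cases $m-x+y>m$ of the $2m$ neighbours of $v$ have spin $+1$. The ring is therefore not bad, and the claim is proved.

So the protected hubs never flip, and some vertex has spin $+1$ at all times with positive probability. The ergodic theorem and spin-flip symmetry complete the proof.
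\end{proof}

\begin{example}
Amenability is needed as well. The tree of degree three is planar and transitive. It has the shrink property, since every finite non-empty set contains a vertex with at most one neighbour in the set. However, every flip is energy-lowering and the model is of type $\F$ (see \cite{Ho}).
\end{example}

In conclusion, the shrink property characterizes type $\I$ at $p=1/2$ for amenable planar quasi-transitive graphs, and it does not do so if either amenability or planarity is omitted. Two questions are not settled here. First, Theorem \ref{t:main}(b) does not say which alternative holds for a given $p\neq1/2$; on $\Z^2$, fixation is conjectured for all such $p$ (see \cite{Mo}). Second, we do not determine the type of the $I(\Z^d,1/2)$-model for $d\geq3$. Theorem \ref{t:counter} shows that a proof of type $\I$ in that case must use more than periodicity and the shrink property. By Lemma \ref{l:criterion}, it would be enough to find one limit law that gives positive probability to a constant configuration.

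\end{document}
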